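\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{assmptn}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Limit Distribution and Sharp Rates for Online Estimation of the Median Covariation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
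The median covariation matrix is a robust measure of dispersion for multivariate and functional data. Cardot and Godichon-Baggioni estimated it with two coupled averaged stochastic gradient algorithms. They proved that the mean squared error is $O(1/n)$ under uniform inverse moment conditions, and left the limit distribution open. We determine this distribution, with convergence of all moments, in any separable Hilbert space. The estimator is in general not efficient, and a one-symbol change in the algorithm makes it efficient. The inverse moment conditions are replaced by a single small ball condition at the median, whose exponent is shown to be sharp. We then give a one-pass algorithm that does without this condition. It has the parametric rate, in every $L^p$, for every atomless distribution that is not concentrated on a line. It is efficient as soon as the inverse distance to the median is integrable.
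\end{abstract}

\section{Introduction}

Principal components computed from the covariance matrix are easily distorted by outliers, which are hard to detect in large samples of high dimensional data. A robust substitute for the covariance is the median covariation matrix (MCM) $\Gamma$ of \citet{KP12}. It is the geometric median of $(X-m)(X-m)^T$, where $m$ is the geometric median of the observation $X$.

\citet{CG17} estimate $m$ and $\Gamma$ simultaneously, in one pass, with two averaged stochastic gradient algorithms whose steps are of order $n^{-\alpha}$, $1/2<\alpha<1$. Their main result (Theorem 3.5 of the arXiv version) is the bound $\E\|\ov V_n-\Gamma\|^2\le K/n$ for their estimator $\ov V_n$. It is proved under the hypothesis
\begin{equation}\label{eq:old}
\sup_{h,V}\ \E\nrm{(X-h)(X-h)^T-V}^{-2}<\infty ,
\end{equation}
which no distribution in dimension $d\le4$ satisfies. In their concluding section they ask for the asymptotic normality and the limiting variance of $\ov V_n$ when $m$ is unknown. The algorithm has since been used for online outlier detection \citep{GGRS26}, but to our knowledge this question has remained open.

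More is known for the median alone. The averaged algorithm is asymptotically normal \citep{CCZ13} and has the rate $n^{-1/2}$ in every $L^p$ \citep{G16}, under uniform inverse moment conditions. \citet{GL23} prove the efficiency of stochastic Newton algorithms when $\sup_h\E\|X-h\|^{-6}<\infty$. \citet{GS26} treat a family of medians in $\R^d$. In the line of \citet{PJ92}, they assume that the Taylor remainder of the gradient has an order $s$ with $\alpha s>1$.

This work has two aims. The first is to describe the estimator of \citet{CG17} exactly. We prove that it is asymptotically normal when $\PP(\|X-m\|\le r)=o(r^{1/\alpha})$, and that its variance is the efficient one plus an explicit term. This term disappears if the averaged median is replaced by the unaveraged one in the recursion for $\Gamma$. The exponent $1/\alpha$ is sharp: below it, even the rate $1/n$ can fail. The second aim is to remove the small ball condition by changing the algorithm. We obtain the rate $1/n$ for all atomless distributions not concentrated on a line, and efficiency under the sole additional condition $\E\|X-m\|^{-1}<\infty$.

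The proofs start from the observation that $\Gamma$ has rank at least two. It is therefore at a positive distance from all the operators $(X-h)(X-h)^T$, and the criterion is automatically smooth near $\Gamma$. Several other ingredients have known antecedents. The summation by parts is that of \citet{PJ92}. \citet{MP06} showed, for smooth finite dimensional problems, that coupling unaveraged iterates and averaging afterwards is efficient. The logarithmic weights behind the extra variance term also appear in recursive forecast evaluation \citep{W96}. For general convex problems, it is known that averaging can fail when the Hessian is only continuous at the optimum and that other one-pass methods remain efficient; see \citet{LMWJ22} and its sequel arXiv:2407.10955.

Section 2 defines the estimators and Section 3 states the results. Section 4 works out an example. The proofs are in Section 5, and Section 6 lists what is left open. The Appendix contains the study of the empirical MCM and the proofs of the auxiliary results.

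\section{Population quantities and recursive estimators}

Let $H$ be a separable real Hilbert space, and let $\mathcal S(H)$ be the Hilbert space of self-adjoint Hilbert--Schmidt operators on $H$. Both norms are written $\|\cdot\|$, and $\|\cdot\|_{op}$ is the operator norm. In either space, $xy^T$ is the operator $u\mapsto\scal{y,u}x$. We set $U(0)=0$ and, for $y\ne0$,
\[
U(y)=\frac{y}{\|y\|},\qquad \Pi(y)=\frac1{\|y\|}\left(I-U(y)U(y)^T\right),
\]
so that $\Pi$ is the derivative of $U$.

\subsection{The median covariation matrix}

For a random variable $X$ in $H$, let
\[
m=\arg\min_{u\in H}\E[\|X-u\|-\|X\|],\qquad \Gamma=\arg\min_{V\in\mathcal S(H)}\E[\|Y-V\|-\|Y\|],
\]
where $Y=(X-m)(X-m)^T$.

\begin{assmptn}\label{A1}
Neither $X$ nor $Y$ is concentrated on a straight line.
\end{assmptn}

Then $m$ and $\Gamma$ exist and are unique \citep{K87}. They are characterized by the subgradient conditions
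\begin{equation}\label{eq:foc}
\|\E U(X-m)\|\le\PP(X=m),\qquad\|\E U(Y-\Gamma)\|\le\PP(Y=\Gamma).
\end{equation}

\begin{assmptn}\label{A2}
$\PP(Y=\Gamma)=0$.
\end{assmptn}

Both assumptions hold if $X$ has no atom and is not concentrated on a line. Indeed, $Y$ then has no atom, and a line that contains three operators of the form $xx^T$ consists of the multiples of a single $vv^T$.

Let $F(r)=\PP(\|X-m\|\le r)$. Taking $V=0$ in \eqref{eq:old} gives $\sup_h\E\|X-h\|^{-4}<\infty$. This implies that $X$ has no atom and that $F(r)=O(r^4)$. It also prevents $X$ from being concentrated on an affine subspace of dimension $d\le4$, as one sees by integrating over $h$ in a ball of that subspace. Thus \eqref{eq:old} implies the hypotheses of all the positive results for general laws below.

Define $A:\mathcal S(H)\to\mathcal S(H)$, $D:H\to\mathcal S(H)$ and, when $\E\|X-m\|^{-1}<\infty$, $\Lambda:H\to H$ by
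\[
A=\E\,\Pi(Y-\Gamma),\quad D\eta=-\E\left[\Pi(Y-\Gamma)\left((X-m)\eta^T+\eta(X-m)^T\right)\right],\quad\Lambda=\E\,\Pi(X-m).
\]

\begin{prop}\label{prop:rank}
Under Assumptions \ref{A1} and \ref{A2}, $\kappa:=\inf_{x\in H}\|xx^T-\Gamma\|>0$. The operators $A$ and $D$ are bounded, and $A\succeq cI$ for some $c>0$. If $X$ is not concentrated on a line and $\E\|X-m\|^{-1}<\infty$, then $\Lambda\succeq cI$ for some $c>0$.
\end{prop}

The operator $B=A^{-1}D$ measures the sensitivity of the MCM to the centering. It vanishes when $X-m$ is symmetric. We put
\[
a(x)=A^{-1}U\left((x-m)(x-m)^T-\Gamma\right),\qquad\phi(x)=\Lambda^{-1}U(x-m),\qquad b(x)=B\phi(x),
\]
\[
\Delta=\Cov\left(a(X)+b(X)\right),\qquad\Delta'=\Cov\left(b(X)\right).
\]
By \eqref{eq:foc}, the bounded variables $a(X)$, $\phi(X)$ and $b(X)$ are centered whenever they are defined.

\subsection{Recursive algorithms}

Let $X_1,X_2,\ldots$ be independent copies of $X$ and $\CF_n=\sigma(X_1,\ldots,X_n)$. For any sequence $(z_n)$, write $\ov z_n=n^{-1}\sum_{k=1}^nz_k$. Fix $\alpha\in(1/2,1)$ and $c_m,c_\gamma>0$, and let $\gamma_n=c_\gamma n^{-\alpha}$. Starting from bounded $\CF_1$-measurable $m_1$ and $V_1$, set
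\begin{align}
m_{n+1}&=m_n+c_mn^{-\alpha}\,U(X_{n+1}-m_n),\label{eq:mn}\\
V_{n+1}&=V_n+\gamma_n\,U_n\left((X_{n+1}-h_n)(X_{n+1}-h_n)^T-V_n\right).\label{eq:Vn}
\end{align}
The estimator of $\Gamma$ is $\ov V_n$. Here either $U_n=U$, or $U_n(y)=y/\max(\|y\|,\gamma_n)$. The second choice is the modification that \citet{CG17} introduced to keep $V_n$ non negative. All our results hold for both choices.

We consider three centering sequences $(h_n)$.

\medskip\noindent\textbf{(C1)} $h_n=\ov m_n$. This is the original algorithm.

\medskip\noindent\textbf{(C2)} $h_n=m_n$.

\medskip\noindent\textbf{(C3)} The centering is built from a safeguarded Newton estimator $\theta_n$ of $m$. Let $\eps_j=2^{-j/20}$, $\wh\Lambda_0=I$ and, for $j\geq1$,
\[
\wh\Lambda_j=\eps_jI+2^{1-j}\sum_{k=2^{j-1}}^{2^j-1}W_{\eps_j}(X_{k+1}-m_k),\qquad W_\eps(z)=\frac{\|z\|^2I-zz^T}{(\|z\|+\eps)^3}.
\]
Start from $\theta_1=h_1=m_1$. For $2^j\le n<2^{j+1}$, set
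\begin{align}
\theta'_{n+1}&=\theta_n+\frac1{n+1}\wh\Lambda_j^{-1}U(X_{n+1}-\theta_n),\qquad
\theta_{n+1}=\begin{cases}\theta'_{n+1}&\text{if }\|\theta'_{n+1}-m_{n+1}\|\le\eps_j/4,\\ m_{n+1}&\text{otherwise,}\end{cases}\label{eq:theta}\\
h_{n+1}&=\theta_n+n^{(1-\alpha)/2}\left(\theta_n-\ov h_n\right).\label{eq:filter}
\end{align}
The purpose of \eqref{eq:filter} is to make the average $\ov h_n$ follow $\theta_n$.

\subsection{Complexity and memory}

In $\R^d$, all three versions need $O(d^2)$ memory and $O(d^2)$ operations per observation. Version (C3) also inverts one $d\times d$ matrix each time $n$ doubles, for a total cost of $O(nd^2+d^3\log n)$. No tuning parameter depends on the distribution of $X$.

\section{Asymptotic properties}

Let $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. We write $Z_n=O_*(u_n)$ if $\|Z_n\|_p/u_n$ is bounded for every finite $p$, and $Z_n=o_*(u_n)$ if moreover this ratio tends to $0$. We write $Z_n\rightsquigarrow_*\mathcal N(0,\Sigma)$ if $Z_n$ converges in distribution to $\mathcal N(0,\Sigma)$ and $Z_n=O_*(1)$. In that case all the moments of $\|Z_n\|$ converge, and in particular $\E\|Z_n\|^2\to\tr\Sigma$.

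The first theorem reduces the study of $\ov V_n$ to that of the average centering.

\begin{thm}\label{th:transfer}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Let $(h_n)$ be an adapted sequence with $h_n-m=O_*(n^{-\alpha/2})$. Then $V_n-\Gamma=O_*(n^{-\alpha/2})$ and
\begin{equation}\label{eq:transfer}
\ov V_n-\Gamma=\frac1n\sum_{k=1}^na(X_k)+B\left(\ov h_n-m\right)+O_*\left(n^{-\alpha}+n^{\alpha/2-1}\right).
\end{equation}
The sequences (C1), (C2) and (C3) satisfy the hypothesis on $(h_n)$.
\end{thm}

The remainder in \eqref{eq:transfer} is $o_*(n^{-1/2})$. Almost sure convergence of $V_n$ and $\ov V_n$ follows from the Borel--Cantelli lemma. The next theorem answers the question of \citet{CG17}.

\begin{thm}\label{th:clt}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item[(i)] If $F(r)=O(r^s)$ as $r\to0$, with $1<s\le1/\alpha$, then $\ov V_n-\Gamma=O_*(n^{-\alpha s/2})$ for (C1) and (C2). In particular, $F(r)=O(r^{1/\alpha})$ gives $\E\|\ov V_n-\Gamma\|^2=O(1/n)$.
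\item[(ii)] If $F(r)=o(r^{1/\alpha})$, then
\[
\sqrt n\left(\ov V_n-\Gamma\right)\rightsquigarrow_*\begin{cases}\mathcal N(0,\Delta+\Delta')&\text{for (C1)},\\ \mathcal N(0,\Delta)&\text{for (C2)}.\end{cases}
\]
\item[(iii)] If $B=0$, for instance if $X-m$ is symmetric, then $\sqrt n(\ov V_n-\Gamma)\rightsquigarrow_*\mathcal N(0,\Cov(a(X)))$ for the three centerings, with no condition on $F$.
\end{enumerate}
\end{thm}

The condition in (ii) holds, for every $\alpha$, if $X$ has a density in $\R^d$, $d\ge2$, that is bounded near $m$. The exponent in (i) cannot be improved, and $o$ cannot be replaced by $O$ in (ii).

\begin{thm}\label{th:sharp}
Let $1<s\le1/\alpha$. There is a compactly supported atomless law on $\R^2$, not concentrated on a line, such that $F(r)$ is proportional to $r^s$ near $0$ and, for (C1) and (C2),
\[
\liminf_{n\to\infty}\ n^{\alpha s/2}\nrm{\E\ov V_n-\Gamma}>0 .
\]
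Hence $n\E\|\ov V_n-\Gamma\|^2\to\infty$ if $s<1/\alpha$. If $s=1/\alpha$, then $\sqrt n(\ov V_n-\Gamma)$ does not converge in distribution to a centered limit.
\end{thm}

So no choice of $\alpha$ gives the original algorithm the parametric rate for all atomless laws. Our main theorem shows that (C3) has this rate.

\begin{thm}\label{th:univ}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and use (C3). Then
\[
\theta_n-m=O_*(n^{-1/2})\qquad\text{and}\qquad\ov V_n-\Gamma=O_*(n^{-1/2}).
\]
If moreover $\E\|X-m\|^{-1}<\infty$, then $\theta_n-m=n^{-1}\sum_{k=1}^n\phi(X_k)+o_*(n^{-1/2})$,
\[
\ov V_n-\Gamma=\frac1n\sum_{k=1}^n(a+b)(X_k)+o_*(n^{-1/2}),\qquad\text{and}\qquad\sqrt n\left(\ov V_n-\Gamma\right)\rightsquigarrow_*\mathcal N(0,\Delta).
\]
The statements on $\theta_n$ need, in place of Assumptions \ref{A1} and \ref{A2}, only that $X$ is not concentrated on a line.
\end{thm}

Finally, let $\wh m_n$ be a geometric median of $X_1,\ldots,X_n$, and let $\wh\Gamma_n$ be a geometric median of the operators $(X_k-\wh m_n)(X_k-\wh m_n)^T$. As in \citet{CG17}, we call an estimator \emph{efficient} if it has the same limit law as the empirical minimizer, here $\wh\Gamma_n$.

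\begin{prop}\label{prop:batch}
(i) If Assumptions \ref{A1} and \ref{A2} hold and $\E\|X-m\|^{-1}<\infty$, then $\wh\Gamma_n-\Gamma=n^{-1}\sum_{k=1}^n(a+b)(X_k)+o_P(n^{-1/2})$.

(ii) There is a finitely supported law on $\R^2$ that satisfies Assumption \ref{A1} and $\E\|X-m\|^{-1}<\infty$, and for which $\liminf n^{2/3}\E\|\wh\Gamma_n-\Gamma\|^2>0$.
\end{prop}

Part (i) is of a classical type \citep{N92,KP12}, and we prove it only to cover our hypotheses. It shows that $\Delta$ is the efficient covariance. Thus, in the setting of Theorem \ref{th:clt}(ii), the original algorithm is efficient if and only if $b(X)=0$ almost surely. Part (ii) shows that, without Assumption \ref{A2}, the parametric rate can fail even for the empirical MCM.

\section{An illustration on an explicit example}\label{sec:ex}

Identify $\R^2$ with $\mathbb C$, write $w^*$ for the conjugate of $w$, and let
\[
M(w)=\begin{pmatrix}\Re w&\Im w\\ \Im w&-\Re w\end{pmatrix}.
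\]
Then $\scal{M(w),M(v)}=2\Re(wv^*)$, $\scal{M(w),I}=0$ and $x\eta^T+\eta x^T=\scal{x,\eta}I+M(x\eta)$.

Let $X$ be uniform on the three cube roots of unity, so that $X^3=1$ and $\E X=\E X^2=\E X^4=0$. Then $m=0$ and $Y=I/2+M(X^2)/2$. By \eqref{eq:foc}, $\Gamma=I/2$, and Assumptions \ref{A1} and \ref{A2} hold. We have
\[
\Pi(Y-\Gamma)I=\sqrt2\,I,\qquad\Pi(Y-\Gamma)M(w)=M(w-w^*X^4)/\sqrt2 .
\]
Taking expectations gives $AM(w)=M(w)/\sqrt2$ and $D\eta=M(\eta^*)/\sqrt2$. In particular, $D$ is injective. Since $\Lambda=I/2$, we get $a(X)=M(X^*)$ and $b(X)=2M(X^*)$. The limit of $n\E\|\ov V_n-\Gamma\|^2$ is therefore $2$ when $m$ is known, $18$ for (C2) and (C3), and $26$ for the original algorithm (C1).

\section{Proofs}

The positive constants $c,C$ may change from line to line. They may depend on the law of $X$, on the tuning and starting values, and on the order of the moment considered, but not on $n$. A sequence of events is called \emph{rare} if its probability is $O(n^{-q})$ for every $q$. We use the following elementary facts.
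\begin{itemize}
\item If $Z_n=O_*(n^{-\nu})$ and $\mu<\nu$, then the events $\{\|Z_n\|>cn^{-\mu}\}$ are rare.
\item A variable that is bounded by a power of $n$ and vanishes outside a rare event is $O_*(n^{-q})$ for every $q$.
\item A bounded sequence that tends to $0$ in probability is $o_*(1)$.
\item The orders $O_*$ and $o_*$ can be added and multiplied, by the inequalities of Minkowski and H\"older.
\end{itemize}
For martingale differences $\xi_k$ in a Hilbert space and $p\ge2$, the inequalities of \citet{B88}, Doob and Minkowski give
\begin{equation}\label{eq:burk}
\Big\|\max_{i\le n}\Big\|\sum_{k\le i}\xi_k\Big\|\Big\|_p\le C_p\Big(\sum_{k\le n}\|\xi_k\|_p^2\Big)^{1/2}.
\end{equation}
For every integer $p\ge1$ and every Hilbert norm, expanding $(\|x\|^2+2\scal{x,y}+\|y\|^2)^p$ gives
\begin{equation}\label{eq:power}
\|x+y\|^{2p}\le\|x\|^{2p}+2p\|x\|^{2p-2}\scal{x,y}+C_p\left(\|x\|^{2p-2}\|y\|^2+\|y\|^{2p}\right).
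\end{equation}

The next four lemmas are proved in the Appendix. The first is a form of Chung's lemma. The second is close to the moment bounds of \citet{G16}, with an added perturbation $e_n$.

\begin{lem}\label{lem:chung}
Let $0<\beta<1$, $c>0$ and $u_n,v_n\ge0$, with $u_{n+1}\le(1-cn^{-\beta})u_n+n^{-\beta}v_n$ for large $n$. If $v_n$ is $O(n^r)$ or $o(n^r)$ for some real $r$, then so is $u_n$.
\end{lem}

\begin{lem}\label{lem:RM}
Let $T_{n+1}=T_n+\gamma_n\zeta_{n+1}$ be adapted, with values in a Hilbert space, where $T_1$ is bounded, $\|\zeta_n\|\le1$, and $\gamma_n$ is a positive multiple of $n^{-\alpha}$. Suppose that, for large $n$,
\[
\scal{\E[\zeta_{n+1}|\CF_n],T_n}\le-c\min\left(\|T_n\|,\|T_n\|^2\right)+e_n\|T_n\|,
\]
where $0\le e_n=O_*(n^{-\alpha/2})$. Then $T_n=O_*(n^{-\alpha/2})$ and $\sum_{k=1}^n\zeta_{k+1}=O_*(n^{\alpha/2})$.
\end{lem}

Let $g(t)=\E U(X-m-t)$.

\begin{lem}\label{lem:convex}
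Suppose that $X$ is not concentrated on a line. Then $\E W_1(X-m)\succeq cI$ and, for all $t\in H$,
\begin{align}
\scal{g(t),t}&\le-\scal{\E[W_\eps(X-m)]t,t}\qquad\text{if }\eps\ge2\|t\|,\ \eps>0,\label{eq:curv}\\
\scal{g(t),t}&\le-c\min(\|t\|,\|t\|^2).\label{eq:drift}
\end{align}
\end{lem}

\begin{lem}\label{lem:rem}
For $z\ne0$ and $t\in H$,
\begin{equation}\label{eq:pointwise}
\|U(z-t)-U(z)+\Pi(z)t\|\le C\min\left(\|t\|/\|z\|,\|t\|^2/\|z\|^2\right).
\end{equation}
Suppose that $\E\|X-m\|^{-1}<\infty$, and let
\[
\delta(t)=g(t)+\Lambda t,\qquad\omega(r)=\E\min\left(r/\|X-m\|,r^2/\|X-m\|^2\right).
\]
Then $\|\delta(t)\|\le C\omega(\|t\|)$, and $\omega(r)/r$ is bounded and tends to $0$ as $r\to0$. If $F(r)=O(r^s)$ with $1<s<2$, then $\E\|X-m\|^{-1}<\infty$ and $\omega(r)/r^s$ is bounded on $(0,\infty)$. If $F(r)=o(r^s)$, this ratio also tends to $0$ as $r\to0$.
\end{lem}

By \eqref{eq:drift}, Lemma \ref{lem:RM} applies to \eqref{eq:mn} with $e_n=0$. Thus, as soon as $X$ is not concentrated on a line,
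\begin{equation}\label{eq:mrate}
m_n-m=O_*(n^{-\alpha/2}),\qquad\sum_{k=1}^nU(X_{k+1}-m_k)=O_*(n^{\alpha/2}).
\end{equation}

\subsection{Proof of Theorem \ref{th:transfer}}

By \eqref{eq:mrate}, (C1) and (C2) satisfy the hypothesis on $(h_n)$. For (C3) this is proved in Step 4 of Section \ref{sec:univ}, whose argument up to that point does not use the present theorem.

\medskip\noindent\textbf{Step 1: smoothness.}
Let $f(x,V)=U(xx^T-V)$. If $\|V-\Gamma\|\le\kappa/2$, then Proposition \ref{prop:rank} gives
\[
\|xx^T-V\|\ge\max\left(\kappa/2,\|x\|^2-\|V\|\right)\ge c(1+\|x\|^2).
\]
The $i$-th derivative of $U$ at $y$ is $O(\|y\|^{-i})$. Hence the first two derivatives of $f$ are bounded on $H\times\{\|V-\Gamma\|\le\kappa/2\}$. For large $n$ we have $\gamma_n\le\kappa/2$, so that $U_n(xx^T-V)=f(x,V)$ on this set. Let
\[
\Phi_n(\eta,T)=\E\,U_n\left((X-m-\eta)(X-m-\eta)^T-\Gamma-T\right).
\]
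We have $\E f(X-m,\Gamma)=0$ by \eqref{eq:foc}. Taylor's formula therefore gives, for large $n$ and all $x,\eta,T$,
\begin{align}
\nrm{U_n\left((x-\eta)(x-\eta)^T-\Gamma-T\right)-f(x,\Gamma)}&\le C(\|\eta\|+\|T\|),\label{eq:T1}\\
\nrm{\Phi_n(\eta,T)+AT-D\eta}&\le C(\|\eta\|^2+\|T\|^2).\label{eq:T2}
\end{align}
When $\|T\|>\kappa/2$, these bounds hold simply because $\|U_n\|\le1$.

\medskip\noindent\textbf{Step 2: rate of $V_n$.}
By \eqref{eq:T2} and $A\succeq cI$, there is $r\in(0,\min(1,\kappa/2)]$ such that $\scal{\Phi_n(0,T),T}\le-c\|T\|^2$ for $\|T\|\le r$ and large $n$. For any $T\neq0$, let $T'=\min(1,r/\|T\|)T$. Each $U_n$ is a subgradient of a convex function, so $u\mapsto\scal{\Phi_n(\eta,uT),T}$ is non increasing. Since $f$ is Lipschitz in $x$,
\[
\scal{\Phi_n(\eta,T),T}\le\scal{\Phi_n(\eta,T'),T}\le-c\|T'\|\|T\|+C\|\eta\|\|T\|.
\]
Moreover $\|T'\|\|T\|\ge r\min(\|T\|,\|T\|^2)$. So Lemma \ref{lem:RM} applies to $T_n=V_n-\Gamma$ with $e_n=C\|h_n-m\|$. It gives $T_n=O_*(n^{-\alpha/2})$ and $\sum_{k\le n}\zeta_{k+1}=O_*(n^{\alpha/2})$, where $\zeta_{k+1}=(V_{k+1}-V_k)/\gamma_k$.

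\medskip\noindent\textbf{Step 3: expansion.}
Write
\[
\zeta_{k+1}=Aa(X_{k+1})-AT_k+D(h_k-m)+\xi_{k+1}+r_k,
\]
where $r_k=\Phi_k(h_k-m,T_k)+AT_k-D(h_k-m)$ and $\xi_{k+1}=\zeta_{k+1}-Aa(X_{k+1})-\Phi_k(h_k-m,T_k)$. By \eqref{eq:T2}, $r_k=O_*(k^{-\alpha})$, so $\sum_{k\le n}r_k=O_*(n^{1-\alpha})$. The $\xi_k$ are martingale differences, and they are $O_*(k^{-\alpha/2})$ by \eqref{eq:T1}. By \eqref{eq:burk}, their sum is $O_*(n^{(1-\alpha)/2})$. Summing over $k\le n$ and applying $A^{-1}/n$ gives \eqref{eq:transfer}, because shifting the index in $\sum a(X_{k+1})$ changes that sum by a bounded amount. \qed

\subsection{Proof of Theorem \ref{th:clt}}

Part (iii) follows from \eqref{eq:transfer}, the central limit theorem in Hilbert spaces and \eqref{eq:burk}.

Suppose now that $F(r)=O(r^s)$ with $1<s\le1/\alpha<2$. Let
\[
\xi_{k+1}=U(X_{k+1}-m_k)-U(X_{k+1}-m)-g(m_k-m).
\]
These are bounded martingale differences. They tend to $0$ in probability, because $m_k\to m$ in probability and $\PP(X=m)=0$. By \eqref{eq:burk}, $\sum_{k\le n}\xi_{k+1}=o_*(\sqrt n)$. Since $g(t)=-\Lambda t+\delta(t)$, the second part of \eqref{eq:mrate} gives
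\begin{equation}\label{eq:mexp}
\Lambda(\ov m_n-m)=\frac1n\sum_{k=1}^n\left(U(X_{k+1}-m)+\xi_{k+1}+\delta(m_k-m)\right)+O_*(n^{\alpha/2-1}).
\end{equation}
By Lemma \ref{lem:rem} and \eqref{eq:mrate}, $\delta(m_k-m)=O_*(k^{-\alpha s/2})$. Hence $\ov m_n-m=O_*(n^{-\alpha s/2})$, and the same holds for $n^{-1}\sum_{k\le n}(\ov m_k-m)$. With \eqref{eq:transfer}, this proves (i).

If $F(r)=o(r^{1/\alpha})$, Lemma \ref{lem:rem} gives $\delta(m_k-m)=o_*(k^{-1/2})$. Therefore
\[
\ov m_n-m=\frac1n\sum_{i=1}^n\phi(X_i)+o_*(n^{-1/2}).
\]
For (C2) we have $\ov h_n=\ov m_n$, and the result follows from \eqref{eq:transfer}. For (C1) we average once more and obtain
\[
\sqrt n\left(\ov V_n-\Gamma\right)=Z_n+o_*(1),\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^n\left(a(X_i)+w_{n,i}\,b(X_i)\right),\qquad w_{n,i}=\sum_{k=i}^n\frac1k .
\]
With $H_n=\sum_{k\le n}1/k$, we have $\sum_iw_{n,i}=n$ and $\sum_iw_{n,i}^2=\sum_{k,l\le n}1/\max(k,l)=2n-H_n$. Thus $\sum_i(w_{n,i}-1)=0$ and $\sum_i(w_{n,i}-1)^2=n-H_n$, so that
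\[
\Cov(Z_n)=\Delta+(1-H_n/n)\Delta'.
\]
The summands of $Z_n$ are independent, centered and bounded by $C(1+\log n)/\sqrt n$. Lindeberg's theorem gives the convergence of all one dimensional projections. The sequence is tight, because its covariances are dominated by the fixed trace class operator $\Delta+\Delta'$. Finally, $Z_n=O_*(1)$ by \eqref{eq:burk}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

\noindent\textbf{The law.}
Let $(e_1,e_2)$ be the canonical basis of $\R^2$ and let $\tau\in(0,1/2)$. Take independent variables $X^\circ$, $\rho$ and $\rho'$, where $X^\circ$ has the law of Section \ref{sec:ex}, $\rho$ is uniform on $[1,1+\tau]$, and $\PP(\rho'\le r)=r^s$ for $0\le r\le1$. Let $X$ be the mixture of $\rho X^\circ$, $-\rho e_1$ and $\rho'e_1$ with weights $1-2\tau$, $\tau$ and $\tau$.

This law has no atom and is not concentrated on a line. Since $\E U(X)=0$, we have $m=0$ and $F(r)=\tau r^s$ for $r\le1$. By reflection symmetry, $\Lambda$ is diagonal.

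As $\tau\to0$, the law converges weakly to that of $X^\circ$. The convex criteria defining $\Gamma$ then converge pointwise on a three dimensional space, and the limit has the unique minimizer $I/2$. Hence $\Gamma\to I/2$. The integrand defining $D$ is bounded and continuous in $(X,\Gamma)$ for $\Gamma$ near $I/2$, so $D$ converges to the injective operator of Section \ref{sec:ex}. We fix $\tau$ so small that $D$, and hence $B$, is injective.

\medskip\noindent\textbf{The sign of the remainder.}
We have $\delta(t)=\E[U(X-t)-U(X)+\Pi(X)t]$. By \eqref{eq:pointwise}, the first two components of the mixture contribute $O(\|t\|^2)$. For $X=\rho'e_1\neq t$, the first coordinate of the integrand is
\[
\scal{U(\rho'e_1-t),e_1}-1\le-\frac12\scal{U(\rho'e_1-t),e_2}^2=-\frac{t_2^2}{2\|\rho'e_1-t\|^2}.
\]
This is non positive, and it is at most $-t_2^2/(8\|t\|^2)$ when $\rho'\le\|t\|$. Therefore, for $\|t\|\le1$,
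\begin{equation}\label{eq:sign}
\scal{\delta(t),e_1}\le-\frac\tau8\,t_2^2\|t\|^{s-2}+C\|t\|^2 .
\end{equation}
After increasing $C$, this also holds for $\|t\|>1$, since $\|\delta(t)\|\le C\|t\|$.

\medskip\noindent\textbf{Fluctuations of $m_n$.}
Let $y_n=\scal{m_n,e_2}$ and $u_n=\E y_n^2$. By \eqref{eq:mn},
\[
u_{n+1}=u_n+2c_mn^{-\alpha}\left(-\Lambda_{22}u_n+\E[y_n\scal{\delta(m_n),e_2}]\right)+c_m^2n^{-2\alpha}\,\E\scal{U(X_{n+1}-m_n),e_2}^2 .
\]
The expectation involving $\delta$ is $O(\E\|m_n\|^{1+s})=o(n^{-\alpha})$. The last expectation tends to $\E\scal{U(X),e_2}^2>0$. So $u_{n+1}\ge(1-Cn^{-\alpha})u_n+cn^{-2\alpha}$ for large $n$. By induction, $u_n\ge c'n^{-\alpha}$ for large $n$, for a small enough $c'\le c/C$. The Cauchy--Schwarz inequality and \eqref{eq:mrate} give
\[
\E\left[y_n^2\|m_n\|^{s-2}\right]\ge\frac{u_n^2}{\E\|m_n\|^{4-s}}\ge cn^{-\alpha s/2}.
\]
Since $s<2$, \eqref{eq:sign} now yields $\E\scal{\delta(m_n),e_1}\le-cn^{-\alpha s/2}$ for large $n$.

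\medskip\noindent\textbf{Conclusion.}
Taking expectations in \eqref{eq:mexp} gives $\E\scal{\ov m_n,e_1}\le-cn^{-\alpha s/2}$ for large $n$. The same bound follows for $\E\scal{\ov h_n,e_1}$ under both (C1) and (C2). By \eqref{eq:transfer}, $\E\ov V_n-\Gamma=B\,\E\ov h_n+o(n^{-1/2})$. As $B$ is injective, this proves the lower bound. For $s=1/\alpha$, the sequence $\sqrt n(\ov V_n-\Gamma)$ is uniformly integrable by Theorem \ref{th:clt}(i). Its mean does not tend to $0$, so it cannot converge in distribution to a centered limit. \qed

\subsection{Proof of Theorem \ref{th:univ}}\label{sec:univ}

In this proof, $N=2^j\le n<2N$, $T_n=\theta_n-m$, $T_n'=\theta_n'-m$ and $\lambda=2^{1/20}$. By construction,
\[
\|\theta_n-m_n\|\le\lambda\eps_j/4\le\eps_j/3,\qquad\eps_jI\preceq\wh\Lambda_j\preceq2\eps_j^{-1}I .
\]
In particular, $T_n$, $T_n'$, $\wh\Lambda_j$ and $\wh\Lambda_j^{-1}$ are bounded by a power of $n$.

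\medskip\noindent\textbf{Step 1: the curvature estimates.}
Let $\Lambda_j=\E W_{\eps_j}(X-m)$. The definition of $W_\eps$ and Lemma \ref{lem:convex} give $cI\preceq\Lambda_j\preceq\Lambda_{j+1}\preceq\lambda^3\Lambda_j$.

The map $W_1$ is Lipschitz in operator norm and $W_\eps(z)=\eps^{-1}W_1(z/\eps)$. So $W_\eps$ has Lipschitz constant $C\eps^{-2}$. Moreover, $W_\eps(z)$ is a multiple of $I$ minus a rank one operator, and both the scalar and the Hilbert--Schmidt norm of that operator are at most $1/\eps$. We replace $m_k$ by $m$ using \eqref{eq:mrate}, and apply \eqref{eq:burk} to each of the two parts. This gives
\begin{equation}\label{eq:hess}
\|\wh\Lambda_j-\Lambda_j\|_{op}=O_*\left(\eps_j+\eps_j^{-2}N^{-\alpha/2}+\eps_j^{-1}N^{-1/2}\right)=O_*(N^{-1/20}).
\end{equation}
Hence the events
\[
\mathcal E_j=\left\{\lambda^{-1}\Lambda_j\preceq\wh\Lambda_j\preceq\lambda\Lambda_j\right\},\qquad\mathcal G_n=\mathcal E_j\cap\left\{\|m_n-m\|\le n^{-1/5}\right\}\in\CF_n
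\]
have rare complements. On $\mathcal E_j\cap\mathcal E_{j+1}$ we have $\wh\Lambda_{j+1}\preceq\lambda^5\wh\Lambda_j=2^{1/4}\wh\Lambda_j$.

\medskip\noindent\textbf{Step 2: rate of $\theta_n$.}
Let $|t|_j^2=\langle\wh\Lambda_jt,t\rangle$. We work on $\mathcal G_n$ with $n$ large. Then $2\|T_n\|\le\eps_j$, so \eqref{eq:curv} gives
\[
\E\left[\langle\wh\Lambda_jT_n,T'_{n+1}-T_n\rangle\,\big|\,\CF_n\right]=\frac{\scal{g(T_n),T_n}}{n+1}\le-\frac{|T_n|_j^2}{\lambda(n+1)} .
\]
We also have $|T'_{n+1}-T_n|_j^2\le Cn^{-2}$.

Next, $|T_{n+1}|_j\le|T'_{n+1}|_j$. Indeed, $\|m_{n+1}-m\|\le2n^{-1/5}$. If the second case of \eqref{eq:theta} occurs, then $\|T'_{n+1}\|\ge\eps_j/5$, so $|T'_{n+1}|_j^2\ge cn^{-1/10}$. On the other hand, $|m_{n+1}-m|_j^2\le8\eps_j^{-1}n^{-2/5}\le8n^{-7/20}$.

Fix an integer $p\ge1$ and let $u_{j,n}=\E|T_n|_j^{2p}$ for $N\le n\le2N$. Apply \eqref{eq:power} to the norm $|\cdot|_j$. Since the complement of $\mathcal G_n$ is rare, for large $n$,
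\[
u_{j,n+1}\le\left(1-\frac{2p}{\lambda(n+1)}\right)u_{j,n}+\frac C{n^2}\E|T_n|_j^{2p-2}+\frac C{n^{2p}}\le\left(1-\frac{3p}{2n}\right)u_{j,n}+\frac C{n^{p+1}} .
\]
The last step uses Young's inequality and $2/\lambda>3/2$. Iterating gives $u_{j,n}\le(N/n)^{3p/2}u_{j,N}+CN^{-p}$ for $N\le n\le2N$. Changing the norm at time $2N$ costs a factor $2^{p/4}$, outside a rare event. Thus
\[
u_{j+1,2N}\le2^{-5p/4}u_{j,N}+CN^{-p}.
\]
As $2^{-5p/4}<2^{-p}$, we get $u_{j,N}=O(N^{-p})$, and then $u_{j,n}=O(n^{-p})$. On $\mathcal E_j$ we have $\|t\|^2\le C|t|_j^2$. Hence $T_n=O_*(n^{-1/2})$.

\medskip\noindent\textbf{Step 3: expansion of $\theta_n$.}
Suppose in this step that $\E\|X-m\|^{-1}<\infty$. By dominated convergence, $\|\Lambda_j-\Lambda\|_{op}\to0$. So, by Step 1, $P_n:=\wh\Lambda_j^{-1}$ satisfies $\|P_n-\Lambda^{-1}\|_{op}=o_*(1)$. Also $\theta'_{n+1}-m_{n+1}=O_*(n^{-\alpha/2})$, so the second case of \eqref{eq:theta} is rare. It follows that
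\[
(n+1)T_{n+1}-nT_n=\phi(X_{n+1})+\left[(I-P_n\Lambda)T_n+P_n\delta(T_n)\right]+\xi_{n+1}+O_*(n^{-2}),
\]
where $\xi_{n+1}=P_n\left(U(X_{n+1}-\theta_n)-g(T_n)\right)-\phi(X_{n+1})$. The bracket is $o_*(n^{-1/2})$, by Step 2 and Lemma \ref{lem:rem}. The $\xi_n$ are martingale differences, and they are $o_*(1)$ because $\PP(X=m)=0$. Summing and using \eqref{eq:burk}, we obtain
\begin{equation}\label{eq:thetaexp}
nT_n=L_n+o_*(\sqrt n),\qquad L_n=\sum_{k=1}^n\phi(X_k).
\end{equation}

\medskip\noindent\textbf{Step 4: the centering.}
Let $\beta=(1+\alpha)/2$ and $R_n=n(\ov h_n-m)$. By \eqref{eq:filter},
\begin{equation}\label{eq:R}
R_{n+1}=(1-n^{-\beta})R_n+n^{-\beta}\,nT_n+T_n .
\end{equation}
By Step 2, Lemma \ref{lem:chung} applied to $\|R_n\|_p$ gives $R_n=O_*(\sqrt n)$. Then \eqref{eq:filter} gives $h_n-m=O_*(n^{-\alpha/2})$. So \eqref{eq:transfer} applies, and $\ov V_n-\Gamma=O_*(n^{-1/2})$.

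Suppose now that \eqref{eq:thetaexp} holds. Let $M_1=0$ and $M_{n+1}=(1-n^{-\beta})M_n+\phi(X_{n+1})$. Then $M_n$ is a weighted sum of bounded, independent, centered variables. The sum $v_n$ of the squared weights satisfies $v_{n+1}\le(1-n^{-\beta})v_n+1$. By Lemma \ref{lem:chung} and \eqref{eq:burk}, $M_n=O_*(n^{\beta/2})=o_*(\sqrt n)$. By \eqref{eq:R}, $Q_n=R_n-L_n+M_n$ satisfies
\[
Q_{n+1}=(1-n^{-\beta})Q_n+n^{-\beta}\left(nT_n-L_n+n^\beta T_n\right).
\]
The last parenthesis is $o_*(\sqrt n)$, so $Q_n=o_*(\sqrt n)$ by Lemma \ref{lem:chung}. Hence $\ov h_n-m=L_n/n+o_*(n^{-1/2})$. Inserting this in \eqref{eq:transfer} gives the expansion of $\ov V_n$. The limit law follows from the central limit theorem and \eqref{eq:burk}. \qed

\section{Concluding remarks}

For symmetric data, the original algorithm is efficient under Assumptions \ref{A1} and \ref{A2} alone. For asymmetric data with a bounded density, replacing $\ov m_n$ by $m_n$ in the recursion removes the term $\Delta'$ at no cost. Version (C3) keeps the parametric rate however the mass concentrates near the median. By the usual perturbation argument \citep{DPR82}, each limit theorem carries over to the eigenprojectors of isolated eigenvalues of $\Gamma$, and so to the robust principal components.

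Some questions are not settled here. Our constants depend on the distribution, and we have not studied finite sample behavior. We obtain no limit law when $\E\|X-m\|^{-1}=\infty$ and $B\ne0$. We have not determined the rate of the recursive estimators when Assumption \ref{A2} fails. Finally, we have not analyzed the online eigenvector update of \citet{CG17}.

\appendix

\section{The empirical median covariation matrix}

\begin{proof}[Proof of Proposition \ref{prop:batch}(i)]
We use a standard convexity argument. Let $-G_n$ be a subgradient of a random convex function, let $L\succeq cI$ be bounded, and let $v_n=O_P(n^{-1/2})$. Suppose that, for every $K$,
\begin{equation}\label{eq:cvx}
\sup_{\|t\|\le K/\sqrt n}\|G_n(x_0+t)-v_n+Lt\|=o_P(n^{-1/2}).
\end{equation}
Fix $\eta>0$. With probability tending to one, $\scal{G_n(x_0+L^{-1}v_n+u),u}<0$ for all $u$ of norm $\eta/\sqrt n$. The function then increases along each ray beyond this sphere. So every minimizer equals $x_0+L^{-1}v_n+o_P(n^{-1/2})$.

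For the median, take $x_0=m$, $L=\Lambda$ and $v_n=n^{-1}\sum U(X_k-m)$. By \eqref{eq:pointwise}, the supremum over $t$ of the empirical Taylor remainder has expectation at most $C\omega(K/\sqrt n)=o(n^{-1/2})$. The law of large numbers in separable Banach spaces gives $n^{-1}\sum\Pi(X_k-m)\to\Lambda$ in operator norm. So \eqref{eq:cvx} holds, and $\wh m_n-m=n^{-1}\sum\phi(X_k)+o_P(n^{-1/2})$.

For the MCM, take $x_0=\Gamma$, $L=A$ and $v_n=n^{-1}\sum Aa(X_k)+D(\wh m_n-m)$. The function $f$ of Section 5.1 has bounded second derivatives. The empirical means of its first derivatives at $(X_k-m,\Gamma)$ converge in operator norm, by the same law of large numbers. So \eqref{eq:cvx} holds again, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:batch}(ii)]
Let $\tau=1/(2+\sqrt2)$ and $E_i=e_ie_i^T$. Give mass $\tau/2$ to each of $\pm e_1,\pm2e_1$, and mass $\tau/\sqrt2$ to each of $\pm e_2$. Then $m=0$, and $Y$ takes the three non collinear values $E_1$, $4E_1$, $E_2$. Since $\E U(Y-E_1)=\tau E_2$ and $\PP(Y=E_1)=\tau$, \eqref{eq:foc} gives $\Gamma=E_1$.

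By the expansion of $\wh m_n$ above, which does not use Assumption \ref{A2}, $\sqrt n\,\wh m_n$ has a non degenerate Gaussian limit. Hence there is $K$ such that, for large $n$, the following event has probability at least $1/2$: all empirical frequencies are within $K/\sqrt n$ of their means, and $1/K\le\sqrt n\|\wh m_n\|\le K$. We work on this event. The matrix $J=e_1\wh m_n^T+\wh m_ne_1^T$ has $J_{22}=0$, and $\|J\|$ is of exact order $n^{-1/2}$.

Expand the empirical criterion at $\Gamma+T$. The points $\pm e_1$ give $\|T\pm J\|+O(1/n)$, and the terms of the other four points are smooth. Uniformly in $\|T\|\le n^{-1/3}$, the criterion equals $c_n+\tau\Psi(T)+O(n^{-2/3})$, where $c_n$ does not depend on $T$ and
\[
\Psi(T)=\tfrac12\left(\|T-J\|+\|T+J\|\right)-T_{22}.
\]
On the one hand, $\Psi(n^{-1/3}E_2)=O(n^{-2/3})$. On the other hand, the triangle inequality gives $\Psi(T)\ge(T_{22}^2+\|J\|^2)^{1/2}-|T_{22}|$. So, for $\|T\|\le\eta n^{-1/3}$ and large $n$,
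\[
\Psi(T)\ge\frac{\|J\|^2}{2\eta n^{-1/3}+\|J\|}\ge\frac c\eta\,n^{-2/3},
\]
with $c$ independent of $\eta$. For small enough $\eta$, no minimizer lies in this ball. Thus $\|\wh\Gamma_n-\Gamma\|>\eta n^{-1/3}$ with probability at least $1/2$.
\end{proof}

\section{Convexity results}

We first record an elementary fact. Let $Z$ be a random vector that is not concentrated on a line through $0$. Let $w\ge0$ be an integrable weight that is positive exactly when $Z\ne0$. The non negative operator $\E[w\,U(Z)U(Z)^T]$ has trace $\E w$ and rank at least two, so its operator norm is less than $\E w$. Therefore
\begin{equation}\label{eq:coercive}
\E\left[w\left(I-U(Z)U(Z)^T\right)\right]\succeq cI\qquad\text{for some }c>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
By \eqref{eq:foc} and Assumption \ref{A2}, $\E U(Y-\Gamma)=0$. Suppose that $\Gamma=vv^T$, where $v$ may be $0$. For every $u\perp v$,
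\[
0=\scal{\E[U(Y-\Gamma)]u,u}=\E\frac{\scal{X-m,u}^2}{\|Y-\Gamma\|}.
\]
Then $X-m\in\R v$ almost surely, which contradicts Assumption \ref{A1}. The set $\{xx^T:x\in H\}$ is closed: if $x_nx_n^T\to V$, then $(x_n)$ is bounded, and any weak limit point $x$ satisfies $V=xx^T$. Hence $\kappa>0$.

It follows that $\|Y-\Gamma\|\ge c(1+\|X-m\|^2)$, so $A$ and $D$ are bounded. The lower bounds on $A$ and $\Lambda$ are instances of \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
The bound on $\E W_1(X-m)$ is an instance of \eqref{eq:coercive}. Let $t\ne0$. We claim that, for $z\ne0$,
\begin{equation}\label{eq:angle}
\scal{U(z)-U(z-t),t}\ge\frac{\|t\|^2-\scal{t,U(z)}^2}{\|z\|+2\|t\|}.
\end{equation}
This is clear if $z'=z-t$ is zero. Otherwise, let $\vartheta$ be the angle between $z$ and $z'$. The left side equals $(\|z\|+\|z'\|)(1-\cos\vartheta)$. The numerator on the right equals $\|z'\|^2\sin^2\vartheta$, which is at most $2\|z'\|^2(1-\cos\vartheta)$. It remains to check that $2\|z'\|^2\le(\|z\|+\|z'\|)(\|z\|+2\|t\|)$. This is obvious if $\|z'\|\le\|z\|$, and otherwise it follows from $\|t\|\ge\|z'\|-\|z\|$.

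With $Z=X-m$, write
\[
-\scal{g(t),t}=\E\scal{U(Z)-U(Z-t),t}-\scal{\E U(Z),t}.
\]
The event $\{Z=0\}$ contributes $\PP(Z=0)\|t\|$ to the first term. By \eqref{eq:foc}, this is at least $\scal{\E U(Z),t}$. So $-\scal{g(t),t}$ is at least the expectation, over $\{Z\ne0\}$, of the right side of \eqref{eq:angle} at $z=Z$. That right side is at least $\scal{W_\eps(Z)t,t}$ when $\eps\ge2\|t\|$. It is also at least $\scal{W_1(Z)t,t}/\max(1,2\|t\|)$. This proves \eqref{eq:curv} and \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rem}]
If $\|t\|\le\|z\|/2$, then \eqref{eq:pointwise} is Taylor's formula. Otherwise its left side is at most $2+\|t\|/\|z\|\le5\|t\|/\|z\|$, which suffices. Taking expectations bounds $\delta$. The claim on $\omega(r)/r$ follows from dominated convergence. If $F(r)=O(r^s)$ near $0$, then $F(r)\le Cr^s$ for all $r$, and $\E\|X-m\|^{-1}=\int_0^\infty F(r)r^{-2}dr<\infty$. By Fubini's theorem,
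\[
\omega(r)=\int_0^1F(rv)v^{-2}\,dv+2\int_1^\infty F(rv)v^{-3}\,dv .
\]
Since $1<s<2$, the remaining claims follow by dominated convergence.
\end{proof}

\section{Some technical inequalities}

\begin{proof}[Proof of Lemma \ref{lem:chung}]
Since $\beta<1$, the sequence $w_n=u_n/n^r$ satisfies $w_{n+1}\le(1-\frac c2n^{-\beta})w_n+2n^{-\beta}v_n/n^r$ for large $n$. As $\sum n^{-\beta}=\infty$, this gives $\limsup w_n\le(4/c)\limsup v_n/n^r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:RM}]
Note that $\|T_n\|\le Cn^{1-\alpha}$ almost surely. In this proof, $c$ is the constant of the hypothesis.

\medskip\noindent\textbf{Step 1: the events $\{\|T_n\|>1\}$ are rare.}
Let $N_k=(1+\|T_k\|^2)^{1/2}$. The Hessian of $x\mapsto(1+\|x\|^2)^{1/2}$ is at most $I$, so
\[
N_{k+1}\le N_k+\gamma_k\frac{\scal{\E[\zeta_{k+1}|\CF_k],T_k}}{N_k}+d_{k+1}+\frac{\gamma_k^2}2,
\]
where the $d_{k+1}$ are martingale differences bounded by $2\gamma_k$. Let $\ell=\lceil\sqrt n\rceil$. Consider the event on which, for all $\ell\le i<n$,
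\[
e_i\le c/4\qquad\text{and}\qquad\Big|\sum_{k=i}^{n-1}d_{k+1}\Big|\le1/10 .
\]
Its complement is rare, by Markov's inequality, \eqref{eq:burk} and $\sum_{k\ge\ell}\gamma_k^2=O(\ell^{1-2\alpha})$. We work on this event, with $n$ large.

If $\ell\le k<n$ and $\|T_k\|\ge1/2$, then $\min(\|T_k\|,\|T_k\|^2)\ge\|T_k\|/2$ and $\|T_k\|/N_k\ge1/\sqrt5$. Hence $N_{k+1}\le N_k-c\gamma_k/10+d_{k+1}$. This cannot hold for all $\ell\le k<n$, because $N_\ell=O(\ell^{1-\alpha})$ while $\sum_{k=\ell}^{n-1}\gamma_k$ is of order $n^{1-\alpha}$. Let $i$ be the last index in this range with $\|T_i\|<1/2$. Then
\[
N_n\le N_{i+1}+1/10\le\sqrt5/2+\gamma_i+1/10<\sqrt2,
\]
that is, $\|T_n\|<1$.

\medskip\noindent\textbf{Step 2: moments.}
Let $u_n=\E\|T_n\|^{2p}$, with $p\geq1$ an integer. By Step 1, $\E[\|T_n\|^{2p}\mathbf 1_{\|T_n\|>1}]=O(n^{-q})$ for every $q$. So \eqref{eq:power} gives, for large $n$,
\[
u_{n+1}\le(1-2pc\gamma_n)u_n+2p\gamma_n\E\left[e_n\|T_n\|^{2p-1}\right]+C\gamma_n^2\E\|T_n\|^{2p-2}+C\gamma_n^{2p}.
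\]
By Young's inequality, $u_{n+1}\le(1-c\gamma_n)u_n+C\gamma_n\left(\E e_n^{2p}+\gamma_n^p\right)$. Lemma \ref{lem:chung} then gives $u_n=O(n^{-p\alpha})$.

\medskip\noindent\textbf{Step 3: summation by parts.}
We have
\[
\sum_{k=1}^n\zeta_{k+1}=\frac{T_{n+1}}{\gamma_n}-\frac{T_1}{\gamma_1}-\sum_{k=2}^n\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right)T_k .
\]
Since $\gamma_k^{-1}-\gamma_{k-1}^{-1}=O(k^{\alpha-1})$, Step 2 shows that this is $O_*(n^{\alpha/2})$.
\end{proof}

\end{document}
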